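\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{How Much of the Interference to Decode:\\ Capacity for Arbitrary Rotated Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian channel whose receiver is disturbed by finitely many interfering users. Motahari and Khandani found its capacity when the interfering codebooks are i.i.d.\ Gaussian, in which case each interferer is either decoded or treated as noise. We keep only one feature of that ensemble, its invariance under rotations. Each interferer uses an arbitrary codebook, turned by an independent uniformly random rotation that is known to the receiver. We determine the capacity of this channel, for every error probability and any number of receive antennas, and show that Gaussian inputs achieve it. Each codebook enters only through its own single-user information curve, which fixes the price, in rate, of reducing that interferer to Gaussian noise of a given power. For any capacity-achieving codebooks the answer reduces to the rate of Motahari and Khandani. As an application, we obtain the capacity region of the $M$-user Gaussian interference channel with independently rotated codebooks, together with a strong converse. For two users it is the Han--Kobayashi region with Gaussian inputs and no time sharing.
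\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{nterference} that comes from a codebook can be less harmful than noise of the same power. Motahari and Khandani \cite{MK} quantified this for the additive Gaussian channel in which every interferer uses one i.i.d.\ Gaussian codebook. They proved that it is optimal to decode a certain subset of the interferers jointly with the intended message and to treat the others as noise. Their converse embeds the interferers in a degraded broadcast channel, and it depends on the way their codebooks are generated.

Later work has enlarged the network but has kept strong assumptions on the codes. Baccelli, El Gamal, and Tse \cite{BET} found the capacity region of the Gaussian interference channel (IC) when all users have Gaussian random codebooks. Their converse extends to deterministic codes that are assumed to be jointly capacity-achieving for the multiple access channels involved. With two or more interferers, it is not enough for each code to be capacity-achieving by itself, because lattice codes can align \cite{BET,BPT}. Bandemer, El Gamal, and Kim \cite{BEK} found the optimal rates of discrete memoryless networks for i.i.d.\ random ensembles with superposition and time sharing. These results do not cover interferers with general codebooks, such as uncoded constellations or codes that operate away from capacity.

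A Gaussian random codebook has the same law as any rotation of itself. We show that this property alone makes the problem solvable. Let each interferer use an \emph{arbitrary} codebook followed by an independent random rotation. Put $\gamma(x)=\frac12\log(1+x)$, and suppose for the moment that the single-user information density of codebook $j$ at signal-to-noise ratio $s$ concentrates at $i_j(s)$. Define
\[
\rho_j(v)=\max_s\,\{i_j(s)-\gamma(sv)\}.
\]
With unit gains, unit noise, and transmit power $P_1$, we prove that the capacity is
\begin{equation}\label{eq:intro}
\min_{\bv}\Big\{\sum_j\rho_j(v_j)+\gamma\Big(P_1+\sum_jv_j\Big)\Big\}
-\min_{\bv}\Big\{\sum_j\rho_j(v_j)+\gamma\Big(\sum_jv_j\Big)\Big\}.
\end{equation}
The channel thus behaves as if the receiver could pay a rate $\rho_j(v)$ to replace interferer $j$ by Gaussian noise of power $v$. The full result, Theorem~\ref{thm:cap}, needs no concentration assumption and allows several receive antennas. For capacity-achieving codebooks of any kind, only the two extreme values of each $v_j$ matter, and (\ref{eq:intro}) becomes the rate of \cite{MK}. For other codebooks, intermediate values are needed.

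The same analysis gives the capacity region of the $M$-user Gaussian IC with independently rotated codebooks. The converse holds for all codebooks, and the region is achieved with Gaussian layers. For $M=2$ it is the Gaussian Han--Kobayashi region \cite{HK,CMGE} without time sharing. Gaussian superposition codes were already known to be extremal for a single-user estimation problem \cite{BS}, and they are used with one layer per interference level in \cite{RPV}. Gaussian optimality for the IC without rotations is asserted in the preprints \cite{Khandani,Cioffi}; we neither use nor settle those claims.

The main technical result is a formula for the information carried by a sum of independently rotated random vectors. Formulas of this type have been predicted by the nonrigorous replica method, for one rotation in \cite{TUK,TCVS} and for several in \cite{VKC,CYFCL}; see also \cite{Reeves}. The closest prediction is that of \cite{CYFCL}, which includes coded inputs. The proofs known to us for such estimation problems require i.i.d.\ inputs together with either a Gaussian matrix factor \cite{BMMK} or a high-temperature condition \cite{LFSW}. Our proof uses an identity that comes from the invariance of Haar measure. Identities of this kind are standard in random matrix theory, and they are used in \cite{OAI} for Ising spin glasses at all temperatures. We turn the identity into a transport equation with a monotone velocity. Describing a limiting information by a first-order equation is an idea from \cite{Mourrat}, and monotonicity plays here the role that it plays in adaptive interpolation \cite{BM}.

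Section II contains the model and the standard facts that we need. Section III proves the information formula. Section IV derives an achievable rate from it, and Section V shows that this rate is the capacity. Section VI treats the $M$-user IC, and Section VII concludes.

\emph{Notations}: Logarithms are natural, $n$ is the block length, and $E=\{1,\ldots,M\}$. We write $\mathbf R(S)=\sum_{j\in S}R_j$, and $\be_j$ is the $j$th unit vector. The order $\preceq$ is that of positive semidefinite matrices, $\|\cdot\|$ is the Frobenius norm, and $\oplus$ forms block diagonal matrices. For a $K\times K$ matrix $B$, we put $\tilde B=B\otimes I_n$. For a $Kn\times Kn$ matrix $H$ with $n\times n$ blocks $H_{jk}$, the $K\times K$ matrix $\langle H\rangle$ has entries $n^{-1}\tr H_{jk}$. The letter $Z$ denotes a standard Gaussian vector. A term $o_P(1)$ tends to zero in probability as $n\to\infty$.

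\section{Preliminaries}

\subsection{System Model}
User 1 is the intended user. A receiver with $d$ antennas observes
\begin{equation}\label{eq:model}
Y=\bh_1\otimes x_1+\sum_{j=2}^M\bh_j\otimes O_jX_j+Z\ \in\RR^{dn},
\end{equation}
where $\bh_j\in\RR^d$ are fixed gains. The interfering word $X_j$ has an arbitrary law $\mu_j$ on the ball $\{x\in\RR^n:|x|^2\le nP_j\}$, for example the uniform law on a codebook. The matrices $O_j$ are uniform on $SO(n)$. All the $X_j$, the $O_j$, and $Z$ are independent.

The receiver knows the laws $\mu_j$ and the rotations $O=(O_j)$. The transmitter knows the laws but not the rotations. It uses $\lceil e^{nR}\rceil$ codewords with $|x_1|^2\le nP_1$. We denote by $\epsilon_n(R)$ the least error probability, averaged over the message, the interference, the rotations, and the noise.

For a vector of powers $\bv\ge0$, let
\[
G(\bv)=\tfrac12\log\det\Big(I_d+\sum_{j\in E}v_j\bh_j\bh_j^T\Big).
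\]
If $\bh_j\ne0$ and the other coordinates are fixed, then
\begin{equation}\label{eq:affine}
G(\bv)=\text{const}+\tfrac12\log(t+v_j)\quad\text{for some }t\ge|\bh_j|^{-2}.
\end{equation}

\subsection{Information Curves and Prices}
Fix $s_0>0$ with $s_0\ge\max_j|\bh_j|^2$. Any such choice leads to the same asymptotic results.

\begin{definition}
Let $X\sim\mu$. The \emph{information curve} and the \emph{price function} of a word $x$ are
\begin{equation}\label{eq:price}
i_x(s)=\frac1nD\big(P_{\sqrt s\,x+Z}\,\big\|\,P_{\sqrt sX+Z}\big),\qquad
\rho_x(v)=\max_{0\le s\le s_0}\{i_x(s)-\gamma(sv)\}.
\end{equation}
\end{definition}

Both depend only on the user's own codebook. We have $\rho_x\ge0$ and $\EE\, i_X(s)=n^{-1}I(X;\sqrt sX+Z)$.

\subsection{Properties of Entropy under Gaussian Noise}
Let $U$ be a bounded random vector in $\RR^m$, and let $\xi\sim\mathcal N(0,\Sigma)$ be independent of $U$, with $\Sigma\succ0$. Let $p$ be the density of $Y=U+\xi$, and put $H=-\nabla^2\log p(Y)$.

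1) \emph{Posterior covariance}: Differentiating $p$ twice gives
\begin{equation}\label{eq:tweedie}
\operatorname{Cov}(U|Y)=\operatorname{Cov}(\xi|Y)=\Sigma-\Sigma H\Sigma .
\end{equation}
This identity does not need $U$ to be bounded.

2) \emph{Derivatives} \cite{PP}: If the noise covariance is $\Sigma+\theta B$ with $B$ symmetric, then
\begin{equation}\label{eq:deriv}
\frac{d}{d\theta}h(Y)=\tfrac12\tr(B\,\EE H),\qquad \frac{d}{d\theta}\EE H=-\EE[HBH].
\end{equation}
For $B\succeq0$ of rank one these follow from the heat equation and integration by parts. They extend to all $B$ by linearity.

3) \emph{Concavity} \cite{PP,RPD}: The function $\Lambda\mapsto I(U;\Lambda^{1/2}U+Z)$ is concave on $\{\Lambda\succeq0\}$.

4) \emph{Costa's inequality} \cite{Costa}: The function $t\mapsto\exp(\frac2mh(U+\sqrt tZ))$ is concave.

\subsection{Coding Bounds}
Consider a channel whose state $O$ is independent of the input $X$ and known to the receiver, and let
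\[
\mathcal J=\frac1n\log\frac{p(Y|X,O)}{p(Y|O)}.
\]
If $\lceil e^{nR}\rceil$ codewords are drawn independently from the law of $X$, threshold decoding gives \cite{Shannon}
\begin{equation}\label{eq:ach}
\PP\{\text{error}\}\le\PP\{\mathcal J\le R+\delta\}+e^{-n\delta}.
\end{equation}
If $X$ is uniform on a codebook of that size, every decoder satisfies \cite{VH}
\begin{equation}\label{eq:conv}
\PP\{\text{no error and }\mathcal J\le R-\delta\}\le e^{-n\delta}.
\end{equation}

\section{Information Carried by Rotated Codewords}
In this section there are $K$ users, and all are rotated. Let $X=(X_1,\ldots,X_K)$ have law $\mu=\mu_1\otimes\cdots\otimes\mu_K$, with $|X_j|^2\le nP_j$, and put $U=(O_jX_j)_j\in\RR^{Kn}$. By adding a silent user we may assume $K\ge2$.

For a $K\times K$ matrix $\Lambda\succeq0$, the normalized information density of the channel $\tilde\Lambda^{1/2}U+Z$, given $O$, is
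\begin{equation}\label{eq:iota}
\iota(\Lambda)=-\frac1n\log\int\exp\Big(-\tfrac12|\tilde\Lambda^{1/2}(U-u')|^2-Z^T\tilde\Lambda^{1/2}(U-u')\Big)\,d\mu(x'),
\end{equation}
where $u'=(O_jx_j')_j$. For a channel $\tilde{\mathbf H}U+Z$, where $\mathbf H$ is any $d\times K$ gain matrix and $\tilde{\mathbf H}=\mathbf H\otimes I_n$, the information density has the same joint law with $(X,O)$ as $\iota(\mathbf H^T\mathbf H)$, and we use the same symbol for it. Our aim is to show that $\iota(\Lambda)$ is close to $F_X(\Lambda)$, where
\begin{equation}\label{eq:F}
F_x(\Lambda)=\min_{0\le v_j\le P_j}\Big\{\sum_{j=1}^K\rho_{x_j}(v_j)+\tfrac12\log\det\big(I+\diag(\bv)\Lambda\big)\Big\}.
\end{equation}
Put $f_x(\Lambda)=\EE[\iota(\Lambda)\,|\,X=x]$. Then $f_x(0)=0$ and $f_x(s\be_j\be_j^T)=i_{x_j}(s)$.

\begin{lemma}\label{lem:reg}
For $\Lambda,\Lambda'$ in a bounded set there is a constant $c$, independent of $n$, $\mu$, and $x$, such that
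\[
|f_x(\Lambda)-f_x(\Lambda')|\le c\,\|\Lambda^{1/2}-\Lambda'^{1/2}\|,\qquad \operatorname{Var}(\iota(\Lambda)\,|\,X=x)\le c/n .
\]
\end{lemma}
\begin{IEEEproof}
We have $|U-u'|^2\le4n\sum_jP_j$. Hence the gradients of (\ref{eq:iota}) with respect to $\Lambda^{1/2}$ and to each $O_j$ have Frobenius norm $O(1+|Z|/\sqrt n)$. The gradient with respect to $Z$ has norm $O(1/\sqrt n)$. The first claim follows at once. The second follows from the Gaussian Poincar\'e inequality and the Poincar\'e inequality on $SO(n)$, whose constant in the Frobenius metric is $O(1/n)$ \cite[Ch.~5]{Meckes}.
\end{IEEEproof}

By the Arzel\`a--Ascoli theorem, all the functions $f_x$ lie in a single set that is compact for locally uniform convergence. Different words of a codebook may have different functions, so we study groups of words that behave alike.

\begin{definition}
A function $f$ on $\{\Lambda\succeq0\}$ is a \emph{limit function} if, along some sequence $n\to\infty$, there are product laws $\mu$ and sets $A_n$ with $\mu(A_n)\ge e^{-o(n)}$ such that $\sup_{x\in A_n}|f_x-f|\to0$ locally uniformly.
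\end{definition}

For a limit function $f$, put $i_j(s)=f(s\be_j\be_j^T)$ and define $\rho_j$ from $i_j$ as in (\ref{eq:price}). For $\Gamma\succ0$, put
\[
\Psi(\Gamma)=f(\Gamma^{-1})+\tfrac12\log\det\Gamma .
\]

\begin{lemma}\label{lem:basic}
Every limit function has the following properties.
\begin{enumerate}
\item The function $f$ is continuous and concave, and $f(s\oplus\Lambda')=i_1(s)+f(0\oplus\Lambda')$. The function $t\mapsto te^{2i_1(1/t)}$ is concave on $t>0$.
\item Wherever $\Psi$ is differentiable, $J=2\nabla\Psi(\Gamma)$ is positive definite, and
\[
V(\Gamma)=J^{-1}-\Gamma
\]
satisfies $V\succeq0$ and $V_{jj}\le P_j$. For two such points, $\Gamma\preceq\Gamma'$ implies $V(\Gamma)\preceq V(\Gamma')$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Continuity follows from Lemma~\ref{lem:reg}. Additivity holds for each $f_x$, because $\mu$ is a product.

In this proof and the next, let $X$ have the law $\nu=\mu(\cdot\,|A_n)$. Its components may now be dependent, but $X$ is still independent of $O$. Define $\iota^\nu$ by (\ref{eq:iota}) with $\nu$ in place of $\mu$. Then $n(\iota-\iota^\nu)$ is the logarithm of the ratio of the two output densities. This ratio is at most $1/\mu(A_n)$, and its reciprocal has mean one. Therefore $n\,\EE|\iota-\iota^\nu|\le1-\log\mu(A_n)=o(n)$. With Lemma~\ref{lem:reg}, this gives $\iota^\nu(\Lambda)\to f(\Lambda)$ in $L^1$. In particular, $f$ is a limit of normalized mutual informations, and both concavity statements follow from Section II-C.

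Let $Y=U+\xi$ with $\xi\sim\mathcal N(0,\tilde\Gamma)$, and let $p_\Gamma$ be its density given $O$. Adding the log-density of the noise to $\iota^\nu$, we obtain
\begin{equation}\label{eq:L1}
-\frac1n\log p_\Gamma(Y)\to\Psi(\Gamma)+\frac K2\log(2\pi e)\quad\text{in }L^1 .
\end{equation}
Put $H=-\nabla^2\log p_\Gamma(Y)$ and $J_n=\EE\langle H\rangle$. By (\ref{eq:deriv}), $J_n/2$ is the gradient of $n^{-1}h(Y|O)$ in $\Gamma$. When concave functions converge, their gradients converge wherever the limit is differentiable. Applying this in the variable $\Lambda=\Gamma^{-1}$ gives $J_n\to J$. It is thus enough to prove the bounds in 2) for $J_n$.

By (\ref{eq:tweedie}), $J_n\preceq\Gamma^{-1}$. Next, arrange $\nabla\log p_\Gamma(Y)$ and $Y$ as $n\times K$ matrices. Integration by parts shows that the mean Gram matrix of their columns, divided by $n$, is
\[
\begin{pmatrix}J_n&-I\\-I&\Gamma+W\end{pmatrix}\succeq0,\qquad W_{jk}=n^{-1}\EE\,U_j^TU_k .
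\]
Hence $J_n\succeq(\Gamma+W)^{-1}$. This gives $0\preceq J_n^{-1}-\Gamma\preceq W$, and $W_{jj}\le P_j$.

Finally, move along $\Gamma+\theta B$ with $B\succeq0$. For $z\in\RR^K$, (\ref{eq:deriv}) and the Cauchy--Schwarz inequality give
\[
-z^T\frac{dJ_n}{d\theta}z=\frac1n\EE\big\|\tilde B^{1/2}H(z\otimes I_n)\big\|^2\ge\EE\big|B^{1/2}\langle H\rangle z\big|^2\ge z^TJ_nBJ_nz .
\]
Thus $dJ_n^{-1}/d\theta\succeq B$, which is the asserted monotonicity.
\end{IEEEproof}

The next lemma says that, to first order in $\Gamma$, the users look like independent white Gaussian signals.

\begin{lemma}\label{lem:diag}
For almost every $\Gamma\succ0$, the matrix $V(\Gamma)$ is diagonal.
\end{lemma}
\begin{IEEEproof}
We keep the notation of the previous proof.

\emph{Step 1: $\langle H\rangle\to J$ in $L^2$ wherever $\Psi$ is differentiable.} Fix $B\succ0$ and a small $\delta>0$. Write $Y=Y'+\zeta$, where $Y'$ has noise covariance $\tilde\Gamma-\delta\tilde B$ and $\zeta\sim\mathcal N(0,\delta\tilde B)$ is independent of $Y'$. Let $q$ be the density of $\zeta$. Given $(Y,O)$, the vector $\zeta$ has density $q(\zeta)p_{\Gamma-\delta B}(Y-\zeta)/p_\Gamma(Y)$. By (\ref{eq:tweedie}), its conditional covariance is $\delta\tilde B-\delta^2\tilde BH\tilde B$. The Gaussian bound on entropy and the inequality $\log\det(I-A)\le-\tr A$ show that its conditional entropy is at most $h(\zeta)-\frac\delta2\tr(\tilde BH)$. Therefore
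\[
\frac\delta2\tr(B\langle H\rangle)\le\frac1n\EE\big[h(\zeta)+\log q(\zeta)+\log p_{\Gamma-\delta B}(Y')-\log p_\Gamma(Y)\,\big|\,Y,O\big].
\]
By (\ref{eq:L1}), the right side tends to $\Psi(\Gamma)-\Psi(\Gamma-\delta B)$ in $L^1$. Letting $n\to\infty$ and then $\delta\to0$, we see that the positive part of $\tr(B\langle H\rangle)-\tr(BJ)$ tends to zero in $L^1$. Its mean also tends to zero, since $J_n\to J$. Positive definite matrices span the symmetric matrices, so $\langle H\rangle\to J$ in $L^1$. By (\ref{eq:tweedie}), $\langle H\rangle$ is bounded, so the convergence holds in $L^2$.

\emph{Step 2: the rotation identity.} Let $A$ be an antisymmetric $n\times n$ matrix, and put $\mathbf A=A\oplus0\oplus\cdots\oplus0$ and $D=e^{\theta\mathbf A}$. Replacing $O_1$ by $e^{\theta A}O_1$ does not change $\EE H$, by invariance of Haar measure. This replacement turns $Y$ into $D(U+D^T\xi)$. So it is the same as changing the noise covariance to $D^T\tilde\Gamma D$ and then conjugating $H$ by $D$. Differentiating at $\theta=0$ with (\ref{eq:deriv}) gives
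\[
0=\EE\big[\mathbf AH-H\mathbf A-H(\tilde\Gamma\mathbf A-\mathbf A\tilde\Gamma)H\big]=\EE\big[Q^T\mathbf AH-H\mathbf AQ\big],\qquad Q=I-\tilde\Gamma H .
\]
The $(1,k)$ block of this identity is $\EE[Q_{11}^TAH_{1k}-H_{11}AQ_{1k}]=0$. Multiply it by $A$, take the trace, and sum over $A=\be_a\be_b^T-\be_b\be_a^T$ with $a<b$. For any $n\times n$ matrices $B,B'$,
\[
\sum_A\tr(ABAB')=\tr(BB'^T)-\tr B\,\tr B'.
\]
It follows that
\begin{equation}\label{eq:ward}
\Big|\EE\big[\langle Q\rangle_{11}\langle H\rangle_{1k}-\langle H\rangle_{11}\langle Q\rangle_{1k}\big]\Big|\le\frac2{n^2}\EE\big[\|Q\|\,\|H\|\big].
\end{equation}

\emph{Step 3: passage to the limit.} By (\ref{eq:deriv}), the derivative of $\tr J_n$ in the direction $I$ is $-n^{-1}\EE\|H\|^2$. Since $0\le\tr J_n\le\tr\Gamma^{-1}$, Fubini's theorem shows that the integral of $n^{-1}\EE\|H\|^2$ over any compact set of $\Gamma\succ0$ is bounded in $n$. By Fatou's lemma, the right side of (\ref{eq:ward}) has lower limit zero for almost every $\Gamma$.

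By Step 1, $\langle Q\rangle\to I-\Gamma J=VJ$ in $L^2$. Hence, almost everywhere, $(VJ)_{11}J_{1k}=J_{11}(VJ)_{1k}$ for all $k$. This says that $\be_1^TVJ$ is a multiple of $\be_1^TJ$. As $J$ is invertible, $\be_1^TV$ is a multiple of $\be_1^T$. The same argument applies to each of the other rows.
\end{IEEEproof}

Call $\Gamma$ \emph{regular} if $\Psi$ is differentiable at $\Gamma$ and $V(\Gamma)$ is diagonal. We now follow $\Psi$ along surfaces on which the noise of user 1 is gradually decoupled from the rest.

Fix $v\ge0$, a vector $\kappa\in\RR^{K-1}$, and a $(K-1)\times(K-1)$ matrix $T\succ0$. Put $\bar w=\kappa^TT^{-1}\kappa$. For $r>0$ and $\tau\ge0$, define
\[
\Gamma(r,\tau)=\frac1r\binom{1}{\sqrt\tau\kappa}\binom{1}{\sqrt\tau\kappa}^{T}+(-v)\oplus T .
\]
For $v'\in\RR$ and $V'\succeq0$, the matrix determinant lemma gives
\begin{equation}\label{eq:det}
\det\big(\Gamma(r,\tau)+v'\oplus V'\big)=\frac{\det(T+V')}{r}\big(1+(v'-v)(r+\tau w)\big),\qquad w=\kappa^T(T+V')^{-1}\kappa .
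\end{equation}
In particular, $\Gamma(r,\tau)\succ0$ exactly when $v(r+\tau\bar w)<1$. On this domain, let
\[
\varphi(r,\tau)=\Psi(\Gamma(r,\tau))+\tfrac12\log\frac{r}{\det T}.
\]

\begin{lemma}\label{lem:transport}
Let $0<a<b$ with $v(b+\bar w)<1$. For every $C^1$ function $g\ge0$,
\begin{equation}\label{eq:transport}
\int_a^bg(\varphi(r,1))\,dr\le\int_a^{b+\bar w}g(\varphi(r,0))\,dr .
\end{equation}
\end{lemma}
\begin{IEEEproof}
At a regular point, write $V=v'\oplus V'$. There $\Psi$ has the same gradient as $\frac12\log\det(\Gamma+V)$ with $V$ held fixed. So, for $\tau>0$, (\ref{eq:det}) gives
\begin{equation}\label{eq:pde}
\partial_r\varphi=\frac{v'-v}{2\,(1+(v'-v)(r+\tau w))},\qquad\partial_\tau\varphi=w\,\partial_r\varphi .
\end{equation}
As $r$ increases, $\Gamma(r,\tau)$ decreases, and so does $V'$ by Lemma~\ref{lem:basic}. Thus $w$ is nondecreasing in $r$, and $0\le w\le\bar w$.

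For each $\tau>0$, the map $(r,\kappa,T)\mapsto\Gamma(r,\tau)$ is a diffeomorphism onto its image. By Lemma~\ref{lem:diag} and Fubini's theorem, for almost every $(\kappa,T)$ the point $\Gamma(r,\tau)$ is regular for almost every $(r,\tau)$. Both sides of (\ref{eq:transport}) are continuous in $(\kappa,T)$, so it suffices to treat such a pair.

Let $u=g\circ\varphi$, $b_\tau=b+(1-\tau)\bar w$, and $m(\tau)=\int_a^{b_\tau}u(r,\tau)\,dr$. The function $m$ is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. For almost every $\tau$, (\ref{eq:pde}) and integration by parts against the monotone function $w$ give
\begin{align*}
m'(\tau)&=\int_a^{b_\tau}w\,\partial_ru\,dr-\bar w\,u(b_\tau,\tau)\\
&=(w(b_\tau-)-\bar w)\,u(b_\tau,\tau)-w(a+)\,u(a,\tau)-\int_{(a,b_\tau)}u\,dw\ \le\ 0 .
\end{align*}
Hence $m(1)\le m(0)$.
\end{IEEEproof}

We can now remove one user at a time. Let $\Lambda[v]$ be the matrix obtained from
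\[
\Lambda-\frac{v\,\Lambda\be_1\be_1^T\Lambda}{1+v\Lambda_{11}}
\]
by setting its first row and first column to zero.

\begin{lemma}\label{lem:rec}
If $f$ is a limit function, $\Lambda\succeq0$, and $\Lambda_{11}\le s_0$, then
\begin{equation}\label{eq:rec}
f(\Lambda)=\min_{0\le v\le P_1}\big\{\rho_1(v)+\gamma(v\Lambda_{11})+f(\Lambda[v])\big\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Both sides are continuous, so we may assume that $\Lambda=\Gamma^{-1}$ with $\Gamma$ regular. Given $v$, there is a unique choice of $(r_*,\kappa,T)$ with $\Gamma=\Gamma(r_*,1)$. Namely, $r_*=1/(\Gamma_{11}+v)$, the vector $\kappa/r_*$ is the rest of the first column of $\Gamma$, and $T$ is the Schur complement of the first entry of $\Gamma+v\be_1\be_1^T$. The Sherman--Morrison formula gives $\Lambda[v]=0\oplus T^{-1}$. Cramer's rule and (\ref{eq:det}) give
\[
\Lambda_{11}=\frac{r_*+\bar w}{1-v(r_*+\bar w)} .
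\]
Using (\ref{eq:det}) and the additivity in Lemma~\ref{lem:basic}, we find
\begin{align}
\varphi(r_*,1)&=f(\Lambda)-\gamma(v\Lambda_{11}),\label{eq:top}\\
\varphi(r,0)&=i_1(s)-\gamma(sv)+f(\Lambda[v]),\qquad s=\frac r{1-vr}.\label{eq:bottom}
\end{align}

\emph{Upper bound.} Let $v$ be arbitrary. If $r\le r_*+\bar w$, then $s\le\Lambda_{11}\le s_0$. Hence $\varphi(r,0)\le c_0:=\rho_1(v)+f(\Lambda[v])$. Apply Lemma~\ref{lem:transport} with $b=r_*$ and $g(y)=\max(y-c_0,0)^2$. The right side of (\ref{eq:transport}) vanishes, so $\varphi(r_*,1)\le c_0$ by continuity. In view of (\ref{eq:top}), this proves ``$\le$'' in (\ref{eq:rec}).

\emph{Lower bound.} Take $v=V_{11}(\Gamma)\in[0,P_1]$ and put $c=\varphi(r_*,1)$. By (\ref{eq:pde}), $\partial_r\varphi(r_*,1)=0$. So $|\varphi(r,1)-c|\le\eta$ on $[r_*-\varepsilon,r_*]$, where $0<\eta=o(\varepsilon)$ as $\varepsilon\to0$. Choose $0\le g\le1$ equal to one on $[c-\eta,c+\eta]$ and to zero outside $[c-2\eta,c+2\eta]$. Lemma~\ref{lem:transport} shows that the set
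\[
L=\{r\in(0,r_*+\bar w]:|\varphi(r,0)-c|\le2\eta\}
\]
has Lebesgue measure at least $\varepsilon$.

Let $N(t)=te^{2i_1(1/t)}$, which is concave. By (\ref{eq:bottom}), $e^{2\varphi(r,0)}$ is a positive constant times $rN((1-vr)/r)$. This is the perspective of $N$ composed with an affine map, so it is concave on $\{r>0:vr<1\}$.

Suppose that $\varphi(r_1,0)>c$ for some $r_1$ in this interval. For small $\eta$, concavity forces the slope of $e^{2\varphi(r,0)}$ on $L$ to be positive to the left of $r_1$, negative to the right of $r_1$, and bounded away from zero independently of $\eta$. Then $L$ has measure $O(\eta)=o(\varepsilon)$, a contradiction. Hence $\varphi(r,0)\le c$ on the whole interval. As $r$ runs over it, $s$ runs over $(0,\infty)$. So (\ref{eq:bottom}) gives $\rho_1(v)+f(\Lambda[v])\le c$, which proves ``$\ge$'' in (\ref{eq:rec}).
\end{IEEEproof}

\begin{theorem}\label{thm:info}
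Fix $K$, the powers $P_j$, and $s_0$. Then
\[
\iota(\Lambda)=F_X(\Lambda)+o_P(1),
\]
uniformly over all laws $\mu_1,\ldots,\mu_K$ and all $\Lambda\succeq0$ with $\max_j\Lambda_{jj}\le s_0$.
\end{theorem}
\begin{IEEEproof}
Let $\mathcal L$ be this compact set of matrices. Lemma~\ref{lem:rec} applies to each of the users, by symmetry. The map $\Lambda\mapsto\Lambda[v]$ does not increase diagonal entries, and it preserves zero rows. Taking a Schur complement gives
\[
\det(I+\diag(\bv)\Lambda)=(1+v_1\Lambda_{11})\det(I+\diag(\bv)\Lambda[v_1]).
\]
After $K$ applications of Lemma~\ref{lem:rec} we reach $f(0)=0$. So every limit function equals, on $\mathcal L$, the right side of (\ref{eq:F}) with $\rho_j$ in place of $\rho_{x_j}$.

By Lemma~\ref{lem:reg}, it suffices to show that $\sup_{\mathcal L}|f_X-F_X|\to0$ in probability, uniformly in $\mu$. Suppose not. Then there are $\delta>0$ and a sequence of laws for which this supremum exceeds $\delta$ on a set $B_n$ with $\mu(B_n)\ge\delta$. Partition the compact set that contains all the $f_x$ into at most $n$ Borel cells whose diameters tend to zero. For one of these cells, the set $A_n$ of those $x\in B_n$ with $f_x$ in the cell has $\mu(A_n)\ge\delta/n$. Along a subsequence these cells shrink to a function $f$, which is a limit function. Uniformly in $x\in A_n$ we have $f_x\to f$ and $\rho_{x_j}\to\rho_j$. Hence $F_x\to f$ on $\mathcal L$ as well, which contradicts $A_n\subseteq B_n$.
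\end{IEEEproof}

We next evaluate the prices in two cases.

\begin{lemma}\label{lem:free}
If $|X|^2\le nP$, then $\rho_X(P)=o_P(1)$, uniformly in the law of $X$.
\end{lemma}
\begin{IEEEproof}
Let $p$ be the density of $Y=\sqrt sX+Z$, and let $q$ be that of $\mathcal N(0,(1+sP)I)$. Since $\EE[q(Y)/p(Y)]=1$, we have $p(Y)\ge e^{-n\delta}q(Y)$ with probability at least $1-e^{-n\delta}$. On this event the normalized information density is at most
\[
\gamma(sP)+\frac1{2n}\Big(\frac{|Y|^2}{1+sP}-|Z|^2\Big)+\delta\le\gamma(sP)+\delta+o_P(1).
\]
Lemma~\ref{lem:reg} transfers this bound to $i_X(s)$ and makes it uniform in $s\le s_0$.
\end{IEEEproof}

Following \cite{BET}, call a sequence of codebooks \emph{capacity-achieving} with power $P>0$ and rate $R$ if its power is at most $P+o(1)$, its rate tends to $R$, and its error probability on the channel $\sqrt sX+Z$ tends to zero whenever $\gamma(sP)>R$. Random coding provides such sequences for all $P$ and $R$.

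\begin{proposition}\label{prop:good}
If each $\mu_j$ is uniform on a capacity-achieving codebook with power $P_j$ and rate $R_j$, then for every $\Lambda\succeq0$,
\[
\iota(\Lambda)\to\min_{S\subseteq\{1,\ldots,K\}}\Big\{\mathbf R(S)+\tfrac12\log\det\big(I+\diag(P_j\mathbf 1_{j\notin S})\Lambda\big)\Big\}\quad\text{in }L^1 .
\]
\end{proposition}
\begin{IEEEproof}
Consider one user, and define $s_*$ by $\gamma(s_*P)=R$. The size of the codebook and Lemma~\ref{lem:free} give $i_X(s)\le\min\{R,\gamma(sP)\}+o_P(1)$.

We check that the mean reaches this bound. By Fano's inequality, $\EE\,i_X(s)\to R$ for $s>s_*$, and hence for $s=s_*$ by Lemma~\ref{lem:reg}. For $0<s<s_*$, the entropy power inequality gives
\[
s^{-1}e^{2\EE i_X(s)}\ge s_*^{-1}e^{2\EE i_X(s_*)}+s^{-1}-s_*^{-1}\to s^{-1}+P .
\]
Since $i_X(s)$ is bounded, it follows that $i_X(s)\to\min\{R,\gamma(sP)\}$ in probability. The convergence is locally uniform in $s$.

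Apply Theorem~\ref{thm:info} with power bounds $P_j+1$ and with $s_0$ larger than every $s_*$ and every $\Lambda_{jj}$. The limiting price is $R-\gamma(s_*v)$ for $v\le P$ and zero for $v\ge P$, so values $v_j>P_j$ never help in (\ref{eq:F}). On $[0,P_j]$, the objective in (\ref{eq:F}) is half the logarithm of a ratio of affine functions of $v_j$. It is therefore monotone in $v_j$, and we may take $v_j\in\{0,P_j\}$. These values have prices $R_j$ and $0$. Finally, $|\iota|=O(1+|Z|/\sqrt n)$, so the convergence holds in $L^1$.
\end{IEEEproof}

\section{An Achievable Rate}
We return to the channel (\ref{eq:model}). For interfering words $x=(x_2,\ldots,x_M)$, define
\begin{equation}\label{eq:C}
\Phi_x(P)=\min_{0\le v_j\le P_j}\Big\{\sum_{j=2}^M\rho_{x_j}(v_j)+G(P,v_2,\ldots,v_M)\Big\},\qquad C(x)=\Phi_x(P_1)-\Phi_x(0).
\end{equation}

\begin{proposition}\label{prop:ach}
For every $\delta>0$, Gaussian random codebooks give $\epsilon_n(R)\le\PP\{C(X)\le R+\delta\}+o(1)$, uniformly in $R$ and in the laws $\mu_j$.
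\end{proposition}
\begin{IEEEproof}
Take $X_1\sim\mathcal N(0,PI_n)$ with $P<P_1$. Put $\mathbf H=[\bh_2\cdots\bh_M]$ and $\Lambda_P=\mathbf H^T(I+P\bh_1\bh_1^T)^{-1}\mathbf H\preceq\Lambda_0$. Let $q_P$ be the density of the Gaussian vector $\bh_1\otimes X_1+Z$, and let $q_0$ be that of $Z$. Regarding these vectors in turn as the noise seen by the interferers, we have
\[
\log p(Y|X_1,O)=\log q_0(Z)-n\iota(\Lambda_0),\qquad
\log p(Y|O)=\log q_P(\bh_1\otimes X_1+Z)-n\iota(\Lambda_P).
\]
The law of large numbers and Theorem~\ref{thm:info} give
\[
\mathcal J=G(P,0,\ldots,0)+F_X(\Lambda_P)-F_X(\Lambda_0)+o_P(1)=\Phi_X(P)-\Phi_X(0)+o_P(1).
\]
Choose $P$ so close to $P_1$ that $\Phi_x(P)\ge\Phi_x(P_1)-\delta/2$ for all $x$, and apply (\ref{eq:ach}) with $\delta/4$. Replacing by zero the codewords that violate the power constraint adds $o(1)$ to the error probability. Since the bound is an average over codebooks, some fixed codebook attains it.
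\end{IEEEproof}

For one receive antenna, (\ref{eq:C}) is easy to evaluate. The identity
\begin{equation}\label{eq:tangent}
\log y=\min_{\theta>0}\{y/\theta+\log\theta-1\}
\end{equation}
separates the users once $\theta$ is fixed. Each value of $\theta$ then requires $M-1$ independent scalar minimizations.

\begin{example}\label{ex:half}
Let $d=1$, $M=3$, and $P_1=7/2$, with unit gains. Let $X_2$ and $X_3$ each be i.i.d.\ Gaussian with variance $4$ on half of the coordinates and zero on the rest, conditioned on a power bound $2+o(1)$ that holds with probability tending to one. Then $i_j(s)=\frac12\gamma(4s)$. Letting $s_0\to\infty$ gives $\rho_j(v)=\frac14\log\frac4{v(4-v)}$ for $0<v\le2$.

The minimum $\Phi(0)=\frac12\log4$ is attained at $v_2=v_3=1$. The minimum $\Phi(P_1)=\frac12\log8$ is attained at $v_2=v_3=3/2$. Thus $C=\frac12\log2$. Neither interferer can be decoded, and treating both as white noise gives only $\frac12\log1.7$. The same value of $C$ can be computed independently from the arcsine law, which is the limiting spectrum of a sum of two independently rotated projections of rank $n/2$.
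\end{example}

\section{Capacity of the Channel}
We now show that no code for the intended user improves on Proposition~\ref{prop:ach}.

\begin{theorem}\label{thm:cap}
Fix the gains, the powers, and $\delta>0$. Uniformly in $R$ and in the laws $\mu_2,\ldots,\mu_M$,
\[
\PP\{C(X)\le R-\delta\}-o(1)\ \le\ \epsilon_n(R)\ \le\ \PP\{C(X)\le R+\delta\}+o(1).
\]
In particular, suppose that $i_{X_j}(s)\to i_j(s)$ in probability for each $j$ and $s$. Then the capacity is (\ref{eq:C}) evaluated with the curves $i_j$, Gaussian codebooks achieve it, and the strong converse holds.
\end{theorem}
\begin{IEEEproof}
Only the lower bound remains. Fix any code for user 1, and let $X_1$ be uniform on its codebook. Draw one more independent uniform rotation $O_1$, reveal it to the receiver, and apply it to the signal at each antenna. This does not change the least error probability. The matrices $O_1,O_1O_2,\ldots,O_1O_M$ are independent and uniform, and the noise remains standard Gaussian. So we may assume that all $M$ users are rotated.

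The density $\mathcal J$ for user 1 is the information density of all $M$ users minus that of the $M-1$ interferers with user 1 removed. Apply Theorem~\ref{thm:info} to both terms, and take $v_1=P_1$ in the first. This gives
\[
\mathcal J\le\rho_{X_1}(P_1)+\Phi_X(P_1)-\Phi_X(0)+o_P(1)=C(X)+o_P(1),
\]
where the last step uses Lemma~\ref{lem:free}. The error term is uniform over all codes. Now (\ref{eq:conv}), with $\delta/2$, gives the lower bound.

For the last statement, Lemma~\ref{lem:reg} makes the convergence of the curves uniform on $[0,s_0]$. Hence $C(X)$ converges in probability to the stated constant.
\end{IEEEproof}

For capacity-achieving interferers the formula takes the form found in \cite{MK}, and the transmitter may even know the rotations. For $T\subseteq E\backslash\{1\}$, write $G(P;T)$ for $G(\bv)$ with $v_1=P$ and $v_j=P_j\mathbf 1_{j\in T}$ for $j\ge2$. Put $b_P(T)=G(P;T)-\mathbf R(T)$. Let $N$ be a minimizer of $b_0$ of least cardinality, and let $S=E\backslash(N\cup\{1\})$. Then $b_0(N\cup T)\ge b_0(N)$ for $T\subseteq S$, and $b_0(N\backslash T)>b_0(N)$ for nonempty $T\subseteq N$. These are the inequalities that characterize $S$ as the maximum decodable subset \cite[Th.~1]{MK}.

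\begin{theorem}\label{thm:good}
If the interferers use any capacity-achieving codebooks, with powers $P_j$ and rates $R_j$, then the capacity is
\begin{equation}\label{eq:MK}
C=\min_{T\subseteq S}\big\{G(P_1;N\cup T)-G(0;N)-\mathbf R(T)\big\}.
\end{equation}
It does not increase if the codebook of user 1 may depend on the rotations.
\end{theorem}
\begin{IEEEproof}
By Proposition~\ref{prop:good} and Theorem~\ref{thm:info}, $\Phi_X(P)$ converges in probability to
\[
\Phi(P)=\mathbf R(E\backslash\{1\})+\min_Tb_P(T).
\]
The function $G$ is submodular in the set of active users, user 1 included. Hence, for every $T$,
\[
b_{P_1}(T)-b_{P_1}(T\cup N)\ge b_0(T\cap N)-b_0(N)\ge0 .
\]
So $b_{P_1}$ has a minimizer that contains $N$, and $\Phi(P_1)-\Phi(0)$ equals (\ref{eq:MK}). Theorem~\ref{thm:cap} shows that this is the capacity.

Now let the encoder depend on $O$, and let $m$ be its message. Choose $T$ to minimize $b_{P_1}$. Reveal the codewords of the interferers outside $T$, at a cost in entropy given by their rates, and bound what remains by a Gaussian entropy. Since the users are independent given $O$, this gives $h(Y|O)\le h(Z)+n\Phi(P_1)+o(n)$. By Proposition~\ref{prop:good}, $h(Y|m,O)=h(Z)+n\Phi(0)+o(n)$. Thus $I(m;Y|O)\le nC+o(n)$, and Fano's inequality finishes the proof.
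\end{IEEEproof}

An i.i.d.\ Gaussian codebook is invariant in law under rotations. It is almost surely capacity-achieving once a vanishing fraction of its words, those of excessive power, is set to zero. So the capacity theorem of \cite{MK} is the case of Theorem~\ref{thm:good} with $d=1$ and Gaussian random codebooks.

One may ask whether Theorem~\ref{thm:cap} survives without the rotations, or with a transmitter that knows them. Both extensions are false.

\begin{example}\label{ex:sharp}
Remove the rotations in Example~\ref{ex:half}. If the interferers occupy complementary halves of the block, the interference is white and the capacity is $\frac12\log1.7$. If they occupy the same half, a white input already achieves $\frac12\gamma(7/2)+\frac12\gamma(7/18)=\frac12\log2.5$. The individual codebooks have the same curves in the two cases, so without rotations these curves do not determine the capacity.

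Next, keep the rotations but only one of the two interferers. Theorem~\ref{thm:cap} gives $\frac12\gamma(P_1)+\frac12\gamma(P_1/5)$. A transmitter that knows $O_2$ does strictly better by water-filling.
\end{example}

\section{Application to the $M$-user Gaussian IC}
Suppose now that receiver $i\in E$ wants the message of user $i$ and observes
\[
Y_i=\sum_{j\in E}\bh_{ij}\otimes O_jx_j+Z_i,\qquad |x_j|^2\le nP_j .
\]
The codebooks are arbitrary. They are chosen before the independent uniform rotations $O_j$ are drawn, and all receivers know the rotations. Let $\mathscr C_{\rm rot}(\epsilon)$ be the closure of the set of rate vectors for which the probability that some receiver errs can be made at most $\epsilon+o(1)$. Define $G_i$ as $G$, with the gains $\bh_{ij}$, and take $s_0\ge\max_{i,j}|\bh_{ij}|^2$.

\subsection{The Capacity Region}
A \emph{splitting} is an array $(r_{kj},v_{kj})_{k,j\in E}$ with $r_{kj}\ge0$, $0\le v_{kj}\le P_j$, and $(r_{jj},v_{jj})=(0,P_j)$. Informally, receiver $k\ne j$ resolves a part of user $j$ of rate $r_{kj}$ and leaves a residual of power $v_{kj}$. Put
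\begin{align*}
A_i&=\min_{k:E\to E}\Big\{\sum_{j\in E}r_{k(j)j}+G_i\big(v_{k(1)1},\ldots,v_{k(M)M}\big)\Big\},\\
B_i&=\sum_{j\ne i}r_{ij}+G_i\big(v_{i1},\ldots,v_{i,i-1},0,v_{i,i+1},\ldots,v_{iM}\big).
\end{align*}

\begin{theorem}\label{thm:ic}
For every $0\le\epsilon<1$, the region $\mathscr C_{\rm rot}(\epsilon)$ consists of the vectors $\mathbf R\ge0$ for which some splitting satisfies
\begin{equation}\label{eq:ic}
R_i\le A_i-B_i\qquad\text{for all }i\in E .
\end{equation}
It is achieved with codewords that are sums of at most $M$ layers taken from Gaussian random codebooks.
\end{theorem}
\begin{IEEEproof}
\emph{Converse.} Let $\mathcal J_i$ be the information density of user $i$ at receiver $i$, and fix $\delta>0$. By (\ref{eq:conv}), with probability at least $1-\epsilon-o(1)$ we have $\mathcal J_i>R_i-\delta$ for all $i$ simultaneously. As in the proof of Theorem~\ref{thm:cap}, $\mathcal J_i$ is the difference of two densities to which Theorem~\ref{thm:info} applies. Using also Lemma~\ref{lem:free}, for large $n$ we can find one tuple of codewords $(x_1,\ldots,x_M)$ with $\rho_{x_j}(P_j)\le\delta$ for all $j$ and
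\[
R_i-2\delta\le\min_{\bv}\Big\{\sum_j\rho_{x_j}(v_j)+G_i(\bv)\Big\}-\min_{\bv:\,v_i=0}\Big\{\sum_{j\ne i}\rho_{x_j}(v_j)+G_i(\bv)\Big\}\quad\text{for all }i .
\]
Let $(v_{ij})_{j\ne i}$ attain the second minimum, and set $r_{ij}=\rho_{x_j}(v_{ij})$. With $(r_{jj},v_{jj})=(0,P_j)$, this is a splitting, and the second minimum equals $B_i$. Evaluating the first objective at $v_j=v_{k(j)j}$ shows that the first minimum is at most $A_i+M\delta$. Hence $R_i\le A_i-B_i+(M+2)\delta$.

By Lemma~\ref{lem:reg}, the prices are bounded by a constant. So these splittings lie in a compact set, and we may let $\delta\to0$ and take the closure.

\emph{Achievability.} Fix a splitting. By continuity, we may first scale all $P_j$ and $v_{kj}$ by a factor slightly below one, which leaves some slack in the power constraints.

For user $j$, let $\ell(t)$, $t>0$, be the lower envelope of the lines $e^{2r_{kj}}(t+v_{kj})$, $k\in E$, and of the extra line $(1+s_0P_j)t$. The extra line does not affect $\ell(t)$ for $t\ge1/s_0$. In order of decreasing $t$, the pieces of $\ell$ are $e^{2r^l}(t+v^l)$, $l=0,\ldots,L$, where $L\le M$ and
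\[
0=r^0<\cdots<r^L,\qquad P_j\ge v^0>\cdots>v^L=0 .
\]
Let $t_1>\cdots>t_L$ be the breakpoints. For $l=1,\ldots,L$, take a capacity-achieving Gaussian codebook with power $v^{l-1}-v^l$ and rate $r^l-r^{l-1}$. We claim that, for every $t>0$,
\begin{equation}\label{eq:layers}
\min_{S\subseteq\{1,\ldots,L\}}\Big\{\sum_{l\in S}(r^l-r^{l-1})+\tfrac12\log\Big(t+\sum_{l\notin S}(v^{l-1}-v^l)\Big)\Big\}=\tfrac12\log\ell(t).
\end{equation}
Indeed, continuity of $\ell$ at $t_l$ shows that the ratio of rate to power in layer $l$ is the average of $1/(2y)$ over $y\in[t_l+v^l,t_l+v^{l-1}]$. This ratio increases with $l$. After linearizing the logarithm by (\ref{eq:tangent}), an optimal $S$ consists of the layers whose ratio is below a threshold. So it has the form $\{1,\ldots,l\}$, and this choice gives the $l$th piece of $\ell$. This proves (\ref{eq:layers}).

Give each layer its own independent uniform rotation, as part of the code construction. Let $X_j$ be the sum of uniformly chosen words from the rotated layers of user $j$. After multiplication by $O_j$, the rotations of all layers of all users are independent and uniform. Thus Proposition~\ref{prop:good} applies, with the layers as users. In the resulting minimum over sets of layers, treat one user at a time. By (\ref{eq:affine}) and (\ref{eq:layers}), the minimum over the layers of user $j$ equals the minimum over the pairs $(r_{kj},v_{kj})$, $k\in E$. This is also true when $\bh_{ij}=0$, since both minima are then zero.

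At receiver $i$, the information density of all the layers therefore converges to $A_i$. That of the layers of the users $j\ne i$ converges to a limit of at most $B_i$, as the choice $k(j)=i$ shows. Hence $\mathcal J_i\ge A_i-B_i+o_P(1)$.

Finally, let each user $j$ draw its codewords independently from the law of $X_j$. Averaged over these draws, each transmitted word has this same law. So (\ref{eq:ach}) gives a vanishing error probability at receiver $i$ whenever $R_i<A_i-B_i$ or $R_i=0$. The rotated layers are asymptotically orthogonal, so the power constraints are violated with vanishing probability. We replace the violating words by zero and fix a good realization of the construction. Taking the closure completes the proof.
\end{IEEEproof}

\subsection{Two Users}
Let $M=2$, $d=1$, and $h_{11}=h_{22}=1$. For $\{i,j\}=\{1,2\}$, put $u_i=v_{ji}$ and $D_i=1+h_{ij}^2u_j$, and define
\begin{align*}
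\alpha_i&=\gamma\Big(\frac{u_i}{D_i}\Big),&\sigma_i&=\gamma\Big(\frac{u_i+h_{ij}^2(P_j-u_j)}{D_i}\Big),\\
\beta_i&=\gamma\Big(\frac{P_i}{D_i}\Big),&\eta_i&=\gamma\Big(\frac{P_i+h_{ij}^2(P_j-u_j)}{D_i}\Big).
\end{align*}
The four maps $k$ turn (\ref{eq:ic}) into
\[
R_i\le\beta_i,\qquad R_i-r_{ji}\le\alpha_i,\qquad R_i+r_{ij}\le\eta_i,\qquad R_i-r_{ji}+r_{ij}\le\sigma_i .
\]
We eliminate $r_{12},r_{21}\ge0$ and discard the inequalities that are redundant because $\beta_i\le\eta_i$ and $\alpha_i\le\sigma_i$. What remains is
\[
R_i\le\beta_i,\qquad R_1+R_2\le\min\{\alpha_1+\eta_2,\ \alpha_2+\eta_1,\ \sigma_1+\sigma_2\},\qquad 2R_i+R_j\le\alpha_i+\eta_i+\sigma_j .
\]
These seven inequalities are the compact form \cite{CMGE} of the Han--Kobayashi region, for Gaussian inputs with private powers $u_1,u_2$ and no time sharing. Their union over $0\le u_i\le P_i$ is therefore the capacity region with rotated codebooks. Any scheme that reaches a point outside it, time sharing included, must rely on the relative orientation of the two codebooks.

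\section{Conclusion}
We determined the capacity of a Gaussian channel with arbitrary, independently rotated interfering codebooks. Gaussian inputs are optimal, and the choice between decoding an interferer and treating it as noise is replaced by a choice of residual power, at a price set by that interferer's own information curve. The original dichotomy is exact for all capacity-achieving codebooks. The same formula gives the capacity region of the $M$-user Gaussian IC with rotated codebooks.

Example~\ref{ex:sharp} shows that the rotations cannot be dropped from Theorem~\ref{thm:cap}. Our argument gives no rate of convergence, and it does not cover transmitters with several antennas or rotations drawn from smaller families.

\end{document}
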